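\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\ratmap}{\dashrightarrow}

\title{Sarkisov links from $\mathbb{Q}$-Fano 3-folds of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

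\begin{document}

\begin{abstract}
We prove that no Sarkisov link from a $\mbQ$-Fano $3$-fold of anticanonical degree at most $4/3$ is centered at a nonsingular point.
There is no assumption on the equations, the codimension, the Fano index or the terminal singularities, and no generality condition.
It follows that, on a $\mbQ$-Fano $3$-fold of degree at most $1$ with only quotient singularities, every Sarkisov link starts with a Kawamata blowup.
The proof rests on numerical inequalities for terminal flips.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

To find the Mori fiber spaces birational to a $\mbQ$-Fano $3$-fold $X$, one first lists the subvarieties of $X$ at which a Sarkisov link can be centered.
Since the work of Iskovskikh and Manin on quartics \cite{IM}, this has been done one family at a time: for weighted hypersurfaces in \cite{CPR,CP}, for complete intersections of codimension $2$ and their birational counterparts in \cite{Ok1,Ok2,Ok3}, and for some families of codimension $3$ and $4$ in \cite{AO,Ok4}.
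See \cite{DO} for a survey.

Each of these works has to exclude nonsingular points as centers.
The standard argument \cite[Section 5]{CPR} needs an \emph{isolating class} $-lK_X$ with $l \le 4/(-K_X)^3$, which is read off from the weights and the equations of $X$.
It must therefore be repeated for every family and for every new model that a link produces, and it is not available when the anticanonical ring is unknown.
The obstacle to a general statement is that a curve through non-Gorenstein points can have very small degree, so that $-K_X$ has a very small Seshadri constant at the nonsingular points of that curve.

The purpose of this paper is to carry out this step for all $\mbQ$-Fano $3$-folds of small degree at once.

\begin{Thm} \label{mainthm}
Let $X$ be a $\mbQ$-Fano $3$-fold with $(-K_X)^3 \le 4/3$.
Then no Sarkisov link from $X$ is centered at a nonsingular point.
In particular, no nonsingular point of $X$ is a maximal center.
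\end{Thm}

Here $X$ may have any codimension, any Fano index and any terminal singularities, and $\left|-K_X\right|$ may be empty.
For comparison, the bound on the degree holds for $91$ of the $95$ families of \cite{CPR} and for $16$ of the $20$ families of singular hypersurfaces studied in \cite{Ok3}.

\begin{Thm} \label{mainthm2}
Let $X$ be a $\mbQ$-Fano $3$-fold with $(-K_X)^3 \le 1$.
Then the center of a Sarkisov link from $X$ is either a singular point, or a curve through a non-Gorenstein point that is not a quotient singularity.
If $X$ has only quotient singularities, then every Sarkisov link from $X$ starts with a Kawamata blowup, and there are at most $16$ such links.
\end{Thm}

\begin{Cor} \label{maincor}
Let $X$ be a $\mbQ$-Fano $3$-fold with only quotient singularities and with $(-K_X)^3 \le 1$.
\begin{enumerate}
\item For a movable linear system $\mcH \sim_{\mbQ} -nK_X$, the pair $(X,\frac{1}{n}\mcH)$ is canonical if and only if the exceptional divisor of each Kawamata blowup has non-negative discrepancy for this pair.
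\item $X$ is birationally superrigid if and only if there is no Kawamata blowup $Y \to X$ with $-K_Y$ in the interior of the movable cone.
\item $X$ is birationally rigid if and only if each link starting with a Kawamata blowup ends with a $3$-fold isomorphic to $X$.
In this case $\Bir (X)$ is generated by $\Aut (X)$ and at most $16$ further elements.
\end{enumerate}
\end{Cor}

We bound the Seshadri constant only at a point that is the center of a link.
If it is small there, then a curve computing it is the flipped curve of a terminal flip and has canonical degree greater than $1$.
We show that such a flip either changes $K^3$ by more than the exceptional divisor allows, or involves singularities too bad to occur in a Sarkisov link.

The main outside inputs are Kawakita's classification of extractions from a nonsingular point \cite{Kk} and the general elephant theorem of Koll\'ar and Mori \cite{KM}.
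The closest earlier work on flips is that of Mori \cite{Mo} and of Hacking, Tevelev and Urz\'ua \cite{HTU}, who describe semistable flips and decide when a smoothing of an extremal P-resolution has a terminal antiflip.
Cascini and Chen \cite{CC} bound intersection numbers on flipped curves in terms of the depth.
What we need, and prove in Sections \ref{sec:gain}--\ref{sec:DE}, is a set of explicit inequalities covering every irreducible terminal flip.
The idea of following intersection numbers through the flips of a link is used by Takagi \cite{Ta}.

The results have two limits.
They do not say which Kawamata blowups start a link, nor where those links lead.
Also, we do not know whether $4/3$ can be raised to $4$, the degree of a quartic; Example \ref{ex:toric} shows where our argument stops.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation and convention}

The ground field is $\mbC$.
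A $\mbQ$-\emph{Fano $3$-fold} is a projective $\mbQ$-factorial terminal $3$-fold of Picard number $1$ with ample anticanonical divisor.
A \emph{divisorial extraction} $\varphi \colon Y \to X$ is an extremal divisorial contraction in the Mori category.
We write $E$ for its exceptional divisor and $\alpha$ for the discrepancy of $E$, and we set
\[
A = \varphi^*(-K_X), \qquad B = -K_Y = A - \alpha E, \qquad
\varepsilon = \sup \{\, t \mid A - tE \text{ is nef} \,\}.
\]
The discrepancy of a divisor $F$ over a $3$-fold $V$ is denoted by $a_F (V)$.

We use Reid's \emph{basket} of a terminal $3$-fold \cite{Re}.
A point
\[
(xy = f (z^m,t))/\mbZ_m (1,-1,c,0), \qquad f (0,t) = t^k,
\]
contributes $k$ points of index $m$ to it.
A small crepant morphism does not change the basket, because the sheaves $\mcO (lK)$ have no higher direct images and the periodic terms in the plurigenus formula determine the basket.

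\begin{Thm}[{\cite[Theorem 1.2]{KMMT}, \cite[(10.3)]{Re}}] \label{thm:24}
Let $U$ be a projective terminal $3$-fold with $-K_U$ nef and big.
Then the indices $r$ in its basket satisfy $\sum (r - 1/r) \le 24$.
In particular, every point of $U$ has index at most $24$, and $a_F (U) \ge 1/24$ for every exceptional divisor $F$ over $U$.
\end{Thm}

\begin{Thm}[{\cite{Kk}, \cite{Km2}}] \label{thm:extr}
Let $\varphi \colon Y \to X$ be a divisorial extraction.
\begin{enumerate}
\item If $\varphi (E)$ is a nonsingular point, then $\varphi$ is a weighted blowup with weights $(1,a,b)$, where $a$ and $b$ are coprime.
Thus $\alpha = a+b$ and $(E^3) = 1/(ab)$, and $Y$ is nonsingular along $E$ except for cyclic quotient points of indices $a$ and $b$.
\item If $\varphi (E)$ contains a quotient singular point of type $\frac{1}{r} (1,c,r-c)$, then $\varphi$ is the \emph{Kawamata blowup} of that point, which has weights $\frac{1}{r} (1,c,r-c)$ and discrepancy $1/r$.
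\end{enumerate}
\end{Thm}

\subsection{Sarkisov links} \label{sec:links}

Let $X$ be a $\mbQ$-Fano $3$-fold.
A divisorial extraction $\varphi \colon Y \to X$ \emph{starts a Sarkisov link} if its $2$-ray game is a sequence
\[
Y = Y_0 \ratmap Y_1 \ratmap \cdots \ratmap Y_l
\]
of inverse flips, flops and flips between projective $\mbQ$-factorial terminal $3$-folds, followed by a $K$-negative divisorial contraction or a Mori fibration of $Y_l$.
The link is determined by $\varphi$, and $\varphi (E)$ is its \emph{center}.
The nef cones of the $Y_i$ are the consecutive chambers of the movable cone of $Y$.
The class $B$ is positive on the curves contracted at both ends, so \emph{$B$ lies in the interior of the movable cone}.

By Corti \cite{Co}, a birational map from $X$ to a Mori fiber space is a composite of Sarkisov links.
Moreover, if $\mcH \sim_{\mbQ} -nK_X$ is movable and $(X,\frac{1}{n}\mcH)$ is not canonical, then some divisorial extraction computes the canonical threshold of $\mcH$, and any such extraction starts a link.
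Its center is called a \emph{maximal center}, as in \cite{Ok3}.

\subsection{Flips and general elephants} \label{sec:eleph}

An \emph{irreducible flip} is a flip of analytic germs
\[
(V^- \supset C^-) \longrightarrow (Z \ni o) \longleftarrow (V^+ \supset C^+),
\]
where $V^-$ is terminal and the flipping curve $C^-$ is irreducible.
Then $V^+$ is terminal and $C^+$ is irreducible \cite[Theorem 13.5]{KM}.
We set
\[
\kappa = (K_{V^+} \cdot C^+) > 0, \qquad \kappa^- = -(K_{V^-} \cdot C^-) > 0.
\]

\begin{Thm}[{\cite[Theorem 2.2]{KM}; see also \cite[Section 5]{MP}}] \label{thm:KM}
A general member $S^- \in \left|-K_{V^-}\right|$ and its image $S_Z \subset Z$ are normal with Du Val singularities.
If $(S_Z,o)$ is of type $A$ and $C^- \subset S^-$, then $C^-$ passes through two non-Gorenstein points of $V^-$.
\end{Thm}

We say that the flip is \emph{of type} $A$, $D$ or $E$ according to the type of $(S_Z,o)$.
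Let $S^+ \in \left|-K_{V^+}\right|$ be the proper transform of $S^-$.
For a point $\msq \in S^{\pm}$, let $m_{\msq}$ be the index of $V^{\pm}$ at $\msq$ and let $d_{\msq}$ be the order of the local class group of $(S^{\pm},\msq)$.
Let $d$ be the order of the local class group of $(S_Z,o)$.
Thus $d = n$ for type $A_{n-1}$, and $d \le 4$ for types $D$ and $E$.
Note that every non-Gorenstein point of $V^{\pm}$ lies on $S^{\pm}$.

\begin{Lem} \label{lem:eleph}
\begin{enumerate}
\item $S^+$ is normal, and $S^+ \to S_Z$ is crepant with exceptional curve $C^+$.
\item Let $(V,S) = (V^{\pm},S^{\pm})$ and $\msq \in S$.
The preimage $S^{\sharp}$ of $S$ in the index $1$ cover $V^{\sharp}$ of $(V,\msq)$ is a normal Cartier divisor, and $K_V|_S$ has order $m_{\msq}$ in the local class group.
In particular, $m_{\msq}$ divides $d_{\msq}$, and $V$ is nonsingular at every nonsingular point of $S$.
\item The number $\nu := -(C^+ \cdot C^+)_{S^+}$ equals $d/\prod_{\msq \in C^+} d_{\msq}$.
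\end{enumerate}
\end{Lem}

\begin{proof}
The pair $(V^-,S^-)$ is plt by inversion of adjunction.
It is crepant birational to $(V^+,S^+)$, which is therefore plt.
Hence $S^+$ is normal and crepant over $S_Z$ (cf.\ \cite{Ch}), and it contains $C^+$ because $(S^+ \cdot C^+) < 0$.
The pair $(V^{\sharp},S^{\sharp})$ is plt too, so the germ $S^{\sharp}$ is normal.
Thus $S^{\sharp} \to S$ is a cyclic cover of degree $m_{\msq}$ that is connected and \'etale outside $\msq$, and (2) follows.
Finally, $d$ and $\prod d_{\msq}$ are the determinants of the Cartan matrix of $(S_Z,o)$ and of the matrix obtained by deleting the node $C^+$.
So (3) is Cramer's rule.
\end{proof}

If $C^- \subset S^-$, we likewise set $\nu^- = -(C^- \cdot C^-)_{S^-}$.

\subsection{Structure of the proof}

Theorem \ref{mainthm} follows from a more precise statement.

\begin{Thm} \label{thm:eps}
Let $X$ be a $\mbQ$-Fano $3$-fold, and suppose that a weighted blowup $\varphi$ of a nonsingular point with weights $(1,a,b)$ starts a Sarkisov link.
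Then
\[
\varepsilon \ge \frac{1}{3} \qquad \text{and} \qquad (-K_X)^3 > \frac{(a+b)^2}{3ab} \ge \frac{4}{3}.
\]
\end{Thm}

In Section \ref{sec:gain} we compute the change of $K^3$ under an irreducible flip and relate it to valuations along $C^+$.
We prove inequalities for flips of type $A$ in Section \ref{sec:A}, and for flips of type $D$ and $E$ in Section \ref{sec:DE}.
These three sections are local.
Theorem \ref{thm:eps} is proved in Section \ref{sec:nspt}, and the remaining statements of the introduction in Section \ref{sec:curve}.

\section{The change of $K^3$ under a flip} \label{sec:gain}

Fix an irreducible flip and a common log resolution $p^{\pm} \colon W \to V^{\pm}$ of the pairs $(V^{\pm},S^{\pm})$ that is an isomorphism over $Z \setminus \{o\}$.
Set $B^{\pm} = (p^{\pm})^* S^{\pm}$.
Then
\[
\Gamma := B^+ - B^- = \sum_F \bigl(a_F (V^+) - a_F (V^-)\bigr) F
\]
is effective and has compact support.
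Each exceptional divisor $F$ maps into a curve on both sides, so
\begin{equation} \label{eq:zero}
(F \cdot B^+ \cdot B^+) = (F \cdot B^- \cdot B^-) = 0.
\end{equation}

\begin{Def}
The \emph{gain} of the flip is $g := -(\Gamma \cdot B^- \cdot B^+)$.
\end{Def}

We have $g \ge 0$ since $B^-$ and $-B^+$ are nef over $Z$.
If the flip takes place inside compact $3$-folds $U^- \ratmap U^+$, then \eqref{eq:zero} gives
\[
(-K_{U^-})^3 - (-K_{U^+})^3 = g.
\]

\begin{Lem} \label{lem:gain}
If $C^- \not\subset S^-$, then $g = \kappa^2/\nu$.
If $C^- \subset S^-$, then $g = \kappa^2/\nu - (\kappa^-)^2/\nu^-$.
\end{Lem}

\begin{proof}
Write $B^{\pm} = \tilde{S} + \Gamma^{\pm}$, where $\tilde{S}$ is the proper transform of $S^{\pm}$.
By \eqref{eq:zero},
\[
(\tilde{S} \cdot \Gamma \cdot B^{\pm}) = -(\Gamma^{\pm} \cdot \Gamma \cdot B^{\pm}) = \pm (\Gamma^{\pm} \cdot B^- \cdot B^+).
\]
Since $\Gamma = \Gamma^+ - \Gamma^-$, adding these gives $g = -(\tilde{S} \cdot \Gamma \cdot (B^+ + B^-))$.

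Let $P^+$ be the pullback to $\tilde{S}$ of $(\kappa/\nu) C^+$.
Let $P^-$ be the pullback of $-(\kappa^-/\nu^-) C^-$ if $C^- \subset S^-$, and $0$ otherwise.
Then $B^{\pm}|_{\tilde{S}}$ is numerically equivalent to $P^{\pm}$ over $S_Z$.
The divisor $\Gamma|_{\tilde{S}}$ is exceptional over $S_Z$, so it equals $P^+ - P^-$ by negative definiteness.
Hence $g = (P^-)^2 - (P^+)^2$, as asserted.
\end{proof}

Fix $N > 0$ such that $NS^{\pm}$ are Cartier and $|NS^-|$ is base point free, and set $\mcM = |NS^+|$.
The pullback of $\mcM$ to $W$ has fixed part $N\Gamma$ and free part $|NB^-|$.
Therefore, for every divisor $F$ over $V^{\pm}$,
\begin{equation} \label{eq:discr}
a_F (V^-) = a_F (V^+) - \frac{1}{N} \ord_F (\mcM).
\end{equation}

\begin{Lem} \label{lem:mult}
The intersection multiplicity along $C^+$ of two general members of $\mcM$ is $N^2 g/\kappa$.
\end{Lem}

\begin{proof}
Let $M_1,M_2$ be the two members.
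Their proper transforms on $V^-$ have no common point on $C^-$.
So, after shrinking $Z$, their proper transforms $\tilde{M}_1, \tilde{M}_2 \in |NB^-|$ are disjoint, and $M_1 \cdot M_2 = p^+_* (N\Gamma \cdot \tilde{M}_2)$.
This cycle is a multiple of $C^+$, and $K_{V^+}$ has degree $N^2 g$ on it.
\end{proof}

We will estimate $\mcM$ by means of the following valuations.

\begin{Def}
Let $(V,S,C)$ be $(V^+,S^+,C^+)$, or $(V^-,S^-,C^-)$ if $C^- \subset S^-$.
At a point of $C$ where $S$ is nonsingular, choose coordinates $x,z,t$ with $S = (z = 0)$ and $C = (z = t = 0)$.
Given a rational number $s > 0$, order the monomials $z^i t^j$ by $si+j$, and by $i$ in case of a tie.
The \emph{leading monomial} of a non-zero function $G = \sum G_{ij} (x) z^i t^j$ is the smallest $z^i t^j$ with $G_{ij} \not\equiv 0$.
We call $G_{ij}$ the \emph{leading coefficient} and set $v_s (G) = si+j$.
For a section $z^{-N} G$ of $\mcO_V (NS)$, these terms refer to $G$.
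\end{Def}

The leading monomial is multiplicative and does not depend on the choice of $x$ and $z$.
If $s \ge 1$, it does not depend on the choice of $t$ either, because $t$ precedes $z$.
If $s$ is an integer, then $v_s$ is the valuation of the weighted blowup along $C$ with $\wt (z,t) = (s,1)$, which has discrepancy $s$.

\begin{Lem} \label{lem:val}
Let $s \ge 1$ and $\sigma \ge 0$.
Suppose that the leading monomial $z^i t^j$ of every member of $\mcM$ satisfies $(N-i)\kappa \le j\nu + i\sigma$.
Then
\[
v_s (\mcM) \ge N \kappa \min \left\{ \frac{s}{\kappa+\sigma}, \frac{1}{\nu} \right\}.
\]
If moreover $s$ is an integer and $\sigma = 0$, then $\kappa < s\nu$.
\end{Lem}

\begin{proof}
The hypothesis reads $(\kappa+\sigma) i + \nu j \ge N\kappa$, which gives the first assertion.
In the second, $V^-$ is terminal, so \eqref{eq:discr} gives $s - \min \{s,\kappa/\nu\} > 0$.
\end{proof}

\section{Flips of type $A$} \label{sec:A}

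Suppose that $S_Z = (uv = t^n)$ is of type $A_{n-1}$, and extend $t$ to a function on $Z$.
Let $(V,S,C)$ be $(V^+,S^+,C^+)$, or $(V^-,S^-,C^-)$ if $C^- \subset S^-$.
Then $S \to S_Z$ is toric.
The divisor of $t$ on $S$ is reduced and consists of $C$ and two curve germs, which meet $C$ at points $\msq_1$ and $\msq_2$.
The point $\msq_h \in S$ is of type $A_{n_h - 1}$, where
\[
n_1 + n_2 = n, \qquad -(C \cdot C)_S = \frac{1}{n_1} + \frac{1}{n_2},
\]
and $S$ is nonsingular elsewhere.
We write $m_h = m_{\msq_h}$ and $n_h = k_h m_h$.
The values $m_h = 1$ and $n_h = 1$ are allowed.

\begin{Lem} \label{lem:normal}
The index $1$ cover of $(V,\msq_h)$ has the form
\[
V^{\sharp} = (xy = f (z,t)), \qquad f \in \mbC \{z^{m_h},t\}, \quad f (0,t) = t^{k_h},
\]
where $t$ is the given function.
The preimages of $S$ and $C$ are $S^{\sharp} = (z = 0)$ and the $x$-axis $C^{\sharp}$, and $C^{\sharp} \to C$ has degree $m_h$.
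\end{Lem}

\begin{proof}
We omit the subscript $h$.
By Lemma \ref{lem:eleph}, $S^{\sharp} = (xy = t^k)$, where $\mbZ_m$ acts with weights $(1,-1,0)$ and $C^{\sharp}$ is the $x$-axis.
Extend $x,y$ to semi-invariants on $V^{\sharp}$ and let $z$ be a semi-invariant equation of $S^{\sharp}$.
Then $V^{\sharp} \subset \mbC^4$ has an invariant equation congruent to $xy - t^k$ modulo $z$.
The residue form generating $\omega_{V^{\sharp}}$ has the same character as $z$, so this character has order $m$.
By the equivariant Morse lemma with parameters $z,t$, a change of $x,y$ that is trivial modulo $z$ turns the equation into $xy - f (z,t)$.
As $f$ is invariant, it is a series in $z^m$ and $t$.
\end{proof}

In particular, if $m_h \ge 2$, then $\msq_h \in V$ is a quotient singular point if and only if $k_h = 1$.
For $s > 0$ we set
\[
\sigma (s) = \sum_{h \,:\, k_h > s m_h} \frac{1}{m_h^2}.
\]

\begin{Lem} \label{lem:pole}
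Let $s > 0$ and $N' \ge 0$.
The leading monomial $z^i t^j$ of a non-zero section of $\mcO_V (N'S)$, taken with respect to the given function $t$, satisfies
\[
(N'-i) (K_V \cdot C) \le j \left( \frac{1}{n_1} + \frac{1}{n_2} \right) + i \, \sigma (s).
\]
\end{Lem}

\begin{proof}
Write the section locally as $z^{-N'} G$.
Along $C \setminus \{\msq_1,\msq_2\}$ the leading monomial is constant, and the expressions $G_{ij} z^{i-N'}$ glue to a non-zero holomorphic section of $\mcO_V ((N'-i)S)|_C$.

At $\msq_h$ we use Lemma \ref{lem:normal}.
Replacing $xy$ by $f$, we write
\[
G = P (x,z,t) + \sum_{l \ge 1} y^l Q_l (z,t) = P (x,z,t) + \sum_{l \ge 1} x^{-l} f^l Q_l.
\]
Suppose that $x^{-l}$, $l \ge 1$, occurs in $G_{ij}$.
Then $z^i t^j$ occurs in $f^l Q_l$.
Every monomial of $f^l Q_l$ occurs in $G$, so $z^i t^j$ is the leading monomial of $f^l Q_l$.
It is thus divisible by the $l$-th power of the leading monomial of $f$.
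The latter is either $t^{k_h}$ or a multiple of $z^{m_h}$, and the second case requires $k_h > s m_h$.
We get $l \le j/k_h$ in the first case and $l \le i/m_h$ in the second.

Let $l_h \ge 0$ be the order of the pole of $G_{ij}$ on $C^{\sharp}$ at $x = 0$.
Counting zeros and poles on $C$ gives $(N'-i)(S \cdot C) \ge -l_1/m_1 - l_2/m_2$, and the assertion follows.
\end{proof}

In the rest of the paper, $n_h$, $m_h$, $k_h$ and $\msq_h$ refer to the flipped side $V^+$.
Thus $\nu = 1/n_1 + 1/n_2$.
We set
\[
\sigma = \sigma (1) = \sum_{h \,:\, k_h > m_h} \frac{1}{m_h^2}, \qquad s_0 = \max_{h = 1,2} \left\lceil \frac{k_h}{m_h} \right\rceil.
\]

\begin{Prop} \label{prop:A}
An irreducible flip of type $A_{n-1}$ with $\kappa > 1$ has the following properties.
\begin{enumerate}
\item $\nu \le \kappa < s_0 \nu$.
In particular, $s_0 \ge 2$ and $\sigma > 0$.
\item Let $m = 1$, or let $m = m_h$ for some $h$ with $k_h = 1$.
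Set $R = m (1 + \kappa/\sigma)$.
Then $a_F (V^-) \le 1/R$ for some exceptional divisor $F$, and $R \le n$.
\item $\displaystyle \frac{g}{\kappa^2} \ge \frac{1}{\nu (1 + \sigma/\kappa)}$.
\item If $\kappa > \sigma$, then $\displaystyle \frac{g}{\kappa^2} \ge \frac{1}{\nu} - \left( \frac{13}{36} \right)^2 \frac{n}{4\kappa^2}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) If $n_1,n_2 \ge 2$, then $\nu \le 1 < \kappa$.
If, say, $n_2 = 1$, then $n_1 \kappa$ is an integer, so $\kappa \ge 1 + 1/n_1 = \nu$.
Since $\sigma (s_0) = 0$, Lemmas \ref{lem:pole} and \ref{lem:val} give $\kappa < s_0 \nu$.

(2) The same lemmas with $s = 1$, together with $\nu \le \kappa + \sigma$, give
\[
\mult_{C^+} \mcM \ge \frac{N\kappa}{\kappa+\sigma}.
\]
If $m = 1$, let $F$ be the exceptional divisor of the blowup along $C^+$.
If $m = m_h \ge 2$, let $F$ be that of the Kawamata blowup at $\msq_h$.
All weights of this blowup are at least $1/m$, and the multiplicity of a function at the origin of $V^{\sharp} = \mbC^3$ is at least its multiplicity along $C^{\sharp}$.
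So in both cases $a_F (V^+) = 1/m$ and $\ord_F (\mcM) \ge \frac{1}{m} \mult_{C^+} \mcM$.
By \eqref{eq:discr}, $a_F (V^-) \le 1/R < 1$.
The center of $F$ on $V^-$ is then a non-Gorenstein point of index at least $R$.
This index is at most $n$ by Lemma \ref{lem:eleph} (2).

(3) Take $s = (\kappa+\sigma)/\nu \ge 1$.
As $\sigma (s) \le \sigma$, we get $v_s (\mcM) \ge N\kappa/\nu$.
Two plane curve germs of order at least $\lambda$ for the weights $(s,1)$ meet with multiplicity at least $\lambda^2/s$.
We apply this on a surface transversal to $C^+$ at a general point.
By Lemma \ref{lem:mult}, $g/\kappa \ge \kappa^2/(s\nu^2)$, which is (3).

(4) By Lemma \ref{lem:gain}, we may assume $C^- \subset S^-$.
By Theorem \ref{thm:KM}, the two special points of $C^-$ then have indices $r_1,r_2 \ge 2$.
The proof of (2) with $m = 1$ shows that one of these indices is at least $1 + \kappa/\sigma > 2$.

Choose a function $G$ on $Z$ that vanishes at $o$ but not identically on any component of $(t = 0)$.
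For small $s > 0$, its leading monomial along $C^-$ is $z^i$ with $i > 0$.
Lemma \ref{lem:pole}, applied to $V^-$ with $N' = 0$, gives
\[
\kappa^- \le \frac{1}{r_1^2} + \frac{1}{r_2^2} \le \frac{1}{4} + \frac{1}{9} = \frac{13}{36}.
\]
(The first inequality goes back to \cite{Mo}.)
Also $1/\nu^- \le n/4$, since $\nu^-$ is the sum of the reciprocals of two numbers with sum $n$.
Now (4) follows from Lemma \ref{lem:gain}.
\end{proof}

\section{Flips of type $D$ and $E$} \label{sec:DE}

For these flips a cruder inequality is enough.

\begin{Prop} \label{prop:DE}
Every irreducible flip satisfies $\kappa \prod_{\msq \in C^+} m_{\msq} < d$.
In particular, $\kappa \prod_{\msq \in C^+} m_{\msq} < 4$ for a flip of type $D$ or $E$.
\end{Prop}

\begin{proof}
Write $(V,S,C) = (V^+,S^+,C^+)$, and let $s$ be the largest of the positive integers $d_{\msq}/m_{\msq}$, $\msq \in C$.
By Lemma \ref{lem:eleph}, $s\nu \le d/\prod m_{\msq}$.
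So, by Lemma \ref{lem:val}, it suffices to prove $(N-i)\kappa \le j\nu$ for the leading monomial $z^i t^j$ of every non-zero section $z^{-N} G$ of $\mcO_V (NS)$.

Outside the singular points of $S$, the expressions $G_{ij} z^{i-N} t^j$ glue to a non-zero section of the restriction to $C$ of the divisor class
\[
L = (N-i) S|_S - jC.
\]
We have $(L \cdot C) = -(N-i)\kappa + j\nu$.
It remains to show that a sufficiently divisible power of this section has no pole at a singular point $\msq$ of $S$.

Set $e = d_{\msq}/m_{\msq} \le s$ and pass to the index $1$ cover $V^{\sharp} \supset S^{\sharp} \supset C^{\sharp} \ni \msq^{\sharp}$.
In the local class group of $S$, the class $eC$ is a multiple of $K_V|_S$ by Lemma \ref{lem:eleph} (2).
Hence $eC^{\sharp}$ is the divisor of a function on $S^{\sharp}$, which we extend to a function $u$ on $V^{\sharp}$.
Fix an equation $z$ of $S^{\sharp}$, so that $G$ is holomorphic on $V^{\sharp}$.
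At each point of $C^{\sharp} \setminus \{\msq^{\sharp}\}$ choose the coordinate $t$ so that $u \equiv t^e$ modulo $z$.
Then $|G_{ij}|$ is a well-defined function on $C^{\sharp} \setminus \{\msq^{\sharp}\}$.
For divisible $c$, the pullback of $\mcO_S (cL)$ is generated by $z^{c(i-N)} u^{cj/e}$.
Thus we have to show that $|G_{ij}|$ is bounded near $\msq^{\sharp}$.

Choose a function $x$ such that $(x,z,u)$ is a finite map from a neighborhood of $\msq^{\sharp}$ onto a polydisc about the origin.
Choose $s' > s$ so close to $s$ that $z^i t^j$ is the unique monomial of $G$ of least weight for $\wt (z,t) = (s',1)$.
For small $\eta > 0$, consider the curve
\[
C_{\eta} = (z - \eta^{s'} = u - \eta^e = 0) \subset V^{\sharp}.
\]
As $\eta \to 0$, it converges to $C^{\sharp}$.
Since $s' > e$, we have $|t|/\eta \to 1$ along $C_{\eta}$, and hence
\[
\eta^{-(s'i+j)} \, |G| \big|_{C_{\eta}} \longrightarrow |G_{ij}|,
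\]
uniformly near each compact subset of $C^{\sharp} \setminus \{\msq^{\sharp}\}$.
Fix a small $\rho > 0$.
The curve $C_{\eta}$ is finite over the $x$-disc, so the maximum of $|G|$ on $C_{\eta} \cap (|x| \le \rho)$ is attained on $(|x| = \rho)$.
In the limit, $|G_{ij}|$ is bounded on $(0 < |x| \le \rho)$ by its maximum on $(|x| = \rho)$.
\end{proof}

\section{Exclusion of nonsingular points} \label{sec:nspt}

\subsection{The first inverse flip of a link}

\begin{Lem} \label{lem:link}
Suppose that a divisorial extraction $\varphi \colon Y \to X$ centered at a point starts a Sarkisov link.
\begin{enumerate}
\item $(-K_X)^3 > \varepsilon \alpha^2 (E^3)$.
\item If $\varepsilon < \alpha$, then $Y \ratmap Y_1$ is the inverse flip of the curves orthogonal to $A - \varepsilon E$.
Every exceptional divisor over $Y_1$ has discrepancy at least $1/24$, and
\[
(-K_{Y_1})^3 - (-K_Y)^3 \le (\alpha - \varepsilon) \alpha^2 (E^3).
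\]
\end{enumerate}
\end{Lem}

\begin{proof}
For some $\beta > \alpha$, a multiple of $A - \beta E$ moves without fixed components.
Hence
\[
0 \le ((A - \varepsilon E) \cdot (A - \beta E)^2) = (-K_X)^3 - \varepsilon \beta^2 (E^3),
\]
which gives (1).

Suppose $\varepsilon < \alpha$.
Before reaching $B$, the segment from $A$ to $B$ crosses walls at $A - \varepsilon_i E$, where $\varepsilon = \varepsilon_0 < \cdots < \varepsilon_{j-1} < \alpha$.
The corresponding maps $Y_i \ratmap Y_{i+1}$ are inverse flips, and $-K_{Y_j}$ is nef and big.
Flips do not decrease discrepancies, so the assertion on $Y_1$ follows from Theorem \ref{thm:24} for $Y_j$.

Let $B_i = -K_{Y_i}$ and let $E_i$ be the proper transform of $E$.
The numbers $g_i = (B_{i+1}^3) - (B_i^3)$ are non-negative, by the computation at the beginning of Section \ref{sec:gain}.
The class $B + (\alpha - \varepsilon_i) E$ comes from the base of the $i$-th inverse flip, so its product with $B^2$ is the same on both sides.
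That is,
\[
(B_{i+1}^2 \cdot E_{i+1}) = (B_i^2 \cdot E_i) - \frac{g_i}{\alpha - \varepsilon_i}.
\]
Since $(B^2 \cdot E) = \alpha^2 (E^3)$ and $(B_j^2 \cdot E_j) \ge 0$, we obtain $g_0 \le (\alpha - \varepsilon) \alpha^2 (E^3)$.
\end{proof}

Let $\varphi$ be as in Theorem \ref{thm:eps}, so that $\alpha = a + b \ge 2$.
By Lemma \ref{lem:link} (1), we only need to prove $\varepsilon \ge 1/3$.
\emph{We assume $\varepsilon < 1/3$ and derive a contradiction.}

We factor the flip $Y_1 \ratmap Y$ in the usual way (see \cite[Section 8]{Km1}), by running the analytic minimal model program over its base, one curve at a time.
This gives a non-empty sequence of irreducible flips from $Y_1$ to a compact $3$-fold $Y'$, followed by a small crepant morphism $Y' \to Y$.
That morphism is an isomorphism near $E$, where $Y$ has only quotient singularities.
We keep the letters $A$ and $E$ for the pullbacks to $Y'$.

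Let $V^- \ratmap V^+ \subset Y'$ be the last irreducible flip of the sequence.
We apply to it the notation of the previous sections, and set
\[
\delta = (A \cdot C^+), \qquad \mu = (E \cdot C^+).
\]
As $\kappa > 0$, the curve $C^+$ maps onto a flipped curve in $Y$.
Hence $\delta = \varepsilon \mu > 0$ and $\kappa = (\alpha - \varepsilon) \mu$, so that
\begin{equation} \label{eq:slope}
\mu > 3\delta, \qquad \kappa > \left( \alpha - \tfrac{1}{3} \right) \mu \ge \tfrac{5}{3} \mu.
\end{equation}
The gains of the flips in the sequence are non-negative and add up to $(-K_{Y_1})^3 - (-K_Y)^3$.
So Lemma \ref{lem:link} (2) gives
\begin{equation} \label{eq:upper}
\frac{g}{\kappa^2} \le \frac{a+b}{ab} \cdot \frac{\alpha}{\alpha - \varepsilon} \cdot \frac{1}{\mu^2} < \frac{12}{5\mu^2}.
\end{equation}
It also gives $a_F (V^-) \ge 1/24$ for every exceptional divisor $F$ over $V^-$.
Thus, whenever Proposition \ref{prop:A} (2) applies,
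\begin{equation} \label{eq:R}
R = m (1 + \kappa/\sigma) \le 24.
\end{equation}
Finally, $A$ is Cartier near $E$ and equals $-K_{Y'}$ outside $E$.
Therefore
\begin{equation} \label{eq:delta}
\delta \ge \frac{1}{\operatorname{lcm} \{\, m_{\msq} \mid \msq \in C^+ \setminus E \,\}}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:eps}}

\begin{Lem} \label{lem:step1}
The flip is of type $A$, and $\mu \ge 1$.
In particular, $\kappa > 5/3$ and $g/\kappa^2 < 12/5$.
If $C^+$ has at most one non-Gorenstein point, then either $\mu$ is an integer or $\mu > 3$.
\end{Lem}

\begin{proof}
By \eqref{eq:slope} and \eqref{eq:delta}, $\kappa > 5\delta \ge 5/\prod m_{\msq}$.
So the flip is of type $A$ by Proposition \ref{prop:DE}.
The curve $C^+$ meets $E$ and is not contained in it, so $\mu \ge 1/\max \{a,b\}$.
Then \eqref{eq:slope} gives $\kappa > 1$, and Proposition \ref{prop:A} applies.

If $C^+$ meets $E$ only at nonsingular points of $Y'$, then $\mu$ is a positive integer.
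Otherwise we may assume that $\msq_1 \in E$ is a quotient singular point, so that $m_1 \ge 2$ and $k_1 = 1$.
If $m_2 = 1$, then $\delta \ge 1$ by \eqref{eq:delta}, and $\mu > 3$.
If $m_2 \ge 2$, then $\sigma \le 1/m_2^2$, and \eqref{eq:R} with $m = m_1$ gives $2 (1 + m_2^2) < 24$.
Hence $m_2 \le 3$, so $\delta \ge 1/3$ and $\mu > 1$.
\end{proof}

\begin{Lem} \label{lem:step2}
$C^+$ has at most one non-Gorenstein point.
\end{Lem}

\begin{proof}
Suppose $m_1,m_2 \ge 2$, and number the points so that $s_0 = \lceil k_1/m_1 \rceil$.
By the definition of $s_0$ and Proposition \ref{prop:A} (1),
\[
n_1 \ge m_1 \bigl( (s_0 - 1) m_1 + 1 \bigr) \ge 4 s_0 - 2, \qquad s_0 > \frac{5}{3\nu} = \frac{5}{3} \cdot \frac{n_1 n_2}{n_1 + n_2}.
\]
We use these in turn.
From $s_0 \ge 2$ and $n_2 \ge 2$ we get $n_1 \ge 6$, then $s_0 \ge 3$, and then $n_1 \ge 10$.

Suppose $n_2 \ge 4$.
Then $1/\nu \ge 20/7$, so $s_0 \ge 5$, $n_1 \ge 18$ and $1/\nu \ge 36/11$.
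As $\sigma \le 1/2$, Proposition \ref{prop:A} (3) gives
\[
\frac{g}{\kappa^2} > \frac{36}{11} \cdot \frac{10}{13} > \frac{12}{5},
\]
a contradiction.

Thus $n_2 \le 3$, so $k_2 = 1$, $m_2 \in \{2,3\}$ and $\sigma = 1/m_1^2$.
By \eqref{eq:R}, $m_2 (1 + \kappa m_1^2) \le 24$, which forces $m_1 = 2$.
If $m_2 = 3$, then $5/3 < \kappa \le 7/4$, which is impossible since $6\kappa$ is an integer.
If $m_2 = 2$, then $\delta \ge 1/2$ and $\mu > 3/2$, so $g/\kappa^2 < 16/15$ by \eqref{eq:upper}.
But $1/\nu \ge 5/3$ and $\sigma = 1/4$, so Proposition \ref{prop:A} (3) gives $g/\kappa^2 > \frac{5}{3} \cdot \frac{20}{23} > \frac{16}{15}$.
\end{proof}

From now on we number the points so that $m_2 = 1$.
Then $k_2 = n_2$, and $\mu > 3/m_1$ by \eqref{eq:slope} and \eqref{eq:delta}.

\begin{Lem} \label{lem:step3}
We have $m_1 \ge 4$.
\end{Lem}

\begin{proof}
We compare \eqref{eq:upper} with Proposition \ref{prop:A} (3).

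If $m_1 = 1$, then $\mu > 3$ and $\kappa > 5$, so $g/\kappa^2 < 4/15$.
On the other hand $\nu, \sigma \le 2$, so $g/\kappa^2 > 5/14$.
This is a contradiction.

If $m_1 \in \{2,3\}$, then $\mu > 1$, and hence $\mu \ge 2$ by Lemma \ref{lem:step1}.
So $\kappa > 10/3$ and $g/\kappa^2 < 3/5$.
If $n_2 \ge 2$, then $\nu \le 1$ and $\sigma \le 5/4$, so $g/\kappa^2 > 8/11$.
If $n_2 = 1$, then $\nu \le 3/2$ and $\sigma \le 1/4$, so $g/\kappa^2 > 80/129$.
Both lower bounds exceed $3/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
It remains to rule out the case $m_1 \ge 4$, $m_2 = 1$.
If $\msq_1 \in E$, then $k_1 = 1$.
Otherwise the basket of $X$ contains $k_1$ points of index $m_1$, and $k_1 \le 6$ by Theorem \ref{thm:24}.
In both cases $\lceil k_1/m_1 \rceil \le 2$.

If $n_2 = 1$, then $\sigma \le 1/16$ and $1 + \kappa/\sigma > 27$, contrary to \eqref{eq:R}.
So $n_2 \ge 2$ and $s_0 = n_2$.
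Proposition \ref{prop:A} (1) now reads $\kappa < 1 + n_2/n_1$, whence
\[
n_2 > \tfrac{2}{3} n_1.
\]
If $k_1 > m_1$, then $n_1 \ge 20$, $n_2 \ge 14$ and $\sigma \le 17/16 < \kappa$.
Proposition \ref{prop:A} (3) gives $g/\kappa^2 > 1/(2\nu) > 4$, a contradiction.
Thus $k_1 \le m_1$ and $\sigma = 1$.

We claim $n \ge 11$.
If $k_1 = 1$, then Proposition \ref{prop:A} (2) gives $n \ge m_1 (1 + \kappa) > 32/3$.
If $k_1 \ge 2$, then $n_1 \ge 8$ and $n_2 \ge 6$.
This proves the claim.
It follows that $n_2 > 2n/5 > 4$.
Since also $n_1 \ge 4$, we have
\[
\frac{1}{\nu} = \frac{n_1 n_2}{n} \ge 4 - \frac{16}{n}.
\]
If $n \ge 100$, then Proposition \ref{prop:A} (3) gives
\[
\frac{g}{\kappa^2} > \frac{5}{8} \left( 4 - \frac{16}{100} \right) = \frac{12}{5}.
\]
If $11 \le n \le 100$, we use Proposition \ref{prop:A} (4).
As $(13/36)^2/(4\kappa^2) < 169/14400 < 1/85$, it gives
\[
\frac{g}{\kappa^2} > 4 - \frac{16}{n} - \frac{n}{85} > \frac{12}{5}.
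\]
The last inequality holds because the middle term is concave in $n$ and exceeds $2.41$ at $n = 11$ and at $n = 100$.
Both cases contradict Lemma \ref{lem:step1}.
Therefore $\varepsilon \ge 1/3$, and Theorems \ref{thm:eps} and \ref{mainthm} are proved.
\end{proof}

\begin{Ex} \label{ex:toric}
Let $r > m$ be coprime, and consider the toric flip given by the $\mbC^*$-action on $\mbC^4$ with weights $(r,1,-1,-m)$.
The flipping side has one singular point, which is terminal of index $r$.
The flipped side is the total space of $\mcO (-r) \oplus \mcO (-1)$ over $\mbP (1,m)$.
We have
\[
\kappa = \frac{r-m}{m}, \qquad g = \frac{(r-m)^3}{rm}.
\]
For $(r,m) = (8,3)$, $\alpha = 2$ and $\mu = 1$, we get $\kappa = 5/3$ and $\varepsilon = \delta = 1/3$.
Here $g = 125/24$ is below the bound $20/3$ of Lemma \ref{lem:link} (2), and both indices are below $24$.
So these constraints on the first inverse flip cannot give more than $\varepsilon \ge 1/3$.
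We do not know whether this flip occurs in a link centered at a nonsingular point.
\end{Ex}

\section{Exclusion of curves} \label{sec:curve}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
By Theorem \ref{mainthm}, a center that is a point is singular.
For a center that is a curve $\Delta$, we use the degree argument of \cite[Section 5]{CPR}.
Over the generic point of $\Delta$ the extraction is the usual blowup, and $B$ is in the interior of the movable cone.
So there is a movable system $\mcH \sim_{\mbQ} -nK_X$ with $\mult_{\Delta} \mcH > n$.
Intersecting two general members, we get
\[
n^2 (-K_X)^3 \ge (\mult_{\Delta} \mcH)^2 (-K_X \cdot \Delta) > n^2 (-K_X \cdot \Delta).
\]
Hence $(-K_X \cdot \Delta) < 1$, and $\Delta$ passes through a non-Gorenstein point.
By Theorem \ref{thm:extr} (2), this point is not a quotient singularity.

If $X$ has only quotient singularities, every center is therefore a singular point, and the extraction is its Kawamata blowup.
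Each singular point contributes at least $3/2$ to the sum in Theorem \ref{thm:24}, so there are at most $16$ of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
We use the facts recalled in Section \ref{sec:links}.
If $(X,\frac{1}{n}\mcH)$ is not canonical, then an extraction computing the canonical threshold starts a link, and its exceptional divisor has negative discrepancy for the pair.
It is a Kawamata blowup by Theorem \ref{mainthm2}.
This proves (1).

The $3$-fold $X$ is birationally superrigid exactly when no link starts from it.
If there is a link, it starts with a Kawamata blowup whose anticanonical class is in the interior of the movable cone.
Conversely, such a blowup yields a non-canonical pair $(X,\frac{1}{n}\mcH)$, and hence a link.
This proves (2).
Finally, (3) follows from Theorem \ref{mainthm2} by factoring birational maps into links.
\end{proof}

\end{document}
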